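\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\on}{\operatorname}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sD}{\mathscr D}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sT}{\mathscr T}
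\newcommand{\sX}{\mathscr X}
\newcommand{\tC}{\widetilde C}
\newcommand{\tU}{\widetilde U}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Loc}{\on{LocSys}}
\newcommand{\Hg}{\on{Higgs}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\Div}{\on{Div}}
\newcommand{\Nm}{\on{Nm}}
\newcommand{\AJ}{\on{AJ}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\dlog}{\on{dlog}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof of generic geometric Langlands\\ in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a curve of genus at least two and a semisimple group $G$, in a positive characteristic prime to the order of the Weyl group. Chen and Zhu proved that, over an open part of the Hitchin base, crystalline $\mD$-modules on $\Bun_G$ and quasi-coherent sheaves on $\Loc_{\breve G}$ have equivalent bounded derived categories. We give a short proof under the same hypotheses. The main point is a description of the smooth Hitchin fibers by generators and relations, deduced from Tsen's theorem. It reduces the Langlands duality of these fibers to a computation of norms in a ramified quadratic extension.
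\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The generic Langlands equivalence}
Fix an algebraically closed field $k$ of characteristic $p>0$, a connected smooth projective curve $C$ over $k$ of genus at least two, and a connected semisimple group $G$ whose Weyl group $W$ has order prime to $p$. Write $\breve G$ for the dual group and $\omega$ for the canonical bundle of $C$.

The crystalline differential operators on the stack $\Bun_G$ of $G$-bundles form a sheaf of algebras $D_{\Bun_G}$ on the Frobenius twist of $T^*\Bun_G$. This twist maps to the Frobenius twist $B'$ of the Hitchin base $B$. The stack $\Loc_{\breve G}$ of $\breve G$-bundles with connection also maps to $B'$, by the characteristic polynomial of the $p$-curvature. Let $B^0\subset B$ be the locus where the discriminant has only simple zeros, and let a superscript $0$ denote restriction to $(B^0)'$. Our aim is a new proof of the main theorem of \cite{CZ2}.

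\begin{thm}[Chen--Zhu]\label{main}
A square root $\kappa$ of $\omega$ determines a canonical equivalence
\[
\fD_\kappa:\ D^b(D^0_{\Bun_G}\text{-}\mathrm{mod})\simeq D^b(\QCoh(\Loc^0_{\breve G})).
\]
\end{thm}

Apart from $\kappa$, the construction depends only on the group-theoretic data fixed in \S\ref{notations}.

\subsection{Summary of the proof}
We keep the strategy introduced by Bezrukavnikov and Braverman for $\on{GL}_n$ \cite{BB} and extended in \cite{CZ2}. Over $B^0$, the Kostant section identifies $T^*\Bun_G$ with the Picard stack $\sP$ of torsors under the regular centralizer $J$, and $\fD_\kappa$ is a twisted Fourier--Mukai transform on $\sP'$. There are three things to prove.

The first, and the main one, is the classical duality $\sP^\vee\simeq\breve\sP$. In \cite[\S3]{CZ2} it is obtained by comparing $J$ with two auxiliary group schemes, computing Tate modules through Poincar\'e duality and the cohomology of $W$, and counting the kernels of isogenies. We replace these steps by the following statement. A point $x$ of the cameral curve and a cocharacter $\la$ define a $J$-torsor $[x,\la]$ with a rational section. For a fixed cameral curve, these elements generate the group of all $J$-torsors with a rational section, and a complete set of relations is
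\[
[x,\la+\mu]=[x,\la]+[x,\mu],\qquad [wx,w\la]=[x,\la],\qquad [x,\breve\al]=0\ \text{ if }s_\al x=x.
\]
On the other hand, an invertible function of $(x,\la)$ which satisfies these relations is exactly a section of the dual centralizer $\breve J$. The duality follows from these two facts and the autoduality of the Picard stack of the cameral curve.

The second is that the canonical $1$-form $\theta$ on $\sP$ is multiplicative. We compute, by one residue, how $\theta$ changes under translation by $[x,\la]$. This treats all tangent directions at once, and takes the place of the affine Grassmannian argument of \cite[\S4]{CZ2}.

The third is that multiplicative flat line bundles on $\sP$ with $p$-curvature $\theta'$ correspond to $\breve G$-local systems. We write down the local system attached to such a line bundle by explicit transition functions. Neither a Galois description of $\breve J$-gerbes nor the global non-abelian Hodge theorem of \cite{CZ1} is needed.

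\subsection{Earlier work}
Over $\mathbb C$ the classical duality is due to Hausel and Thaddeus for $\on{SL}_n$ \cite{HT}, and to Donagi and Pantev in general \cite{DP}. Dhillon, Fedorov and Pantev have recently proved a version on the formal disc in characteristic zero \cite{DFP}.

Several ideas below are borrowed. The norm map, the Abel--Jacobi map, and the plan of defining both dualities by Abel--Jacobi pullback are taken from \cite{CZ2}. Our frames rephrase the equivariant torsors of Donagi and Gaitsgory \cite[\S16]{DG}. The local groups computed in Proposition \ref{presentation} are a simple case of the component groups studied by Ng\^o \cite[\S3.9]{N2}. Proposition \ref{hecke} is a variant of \cite[Theorem 4.12]{BB} when $G=\on{GL}_n$. Chen and Zhu deduce it in general from the multiplicativity of $\theta$, and we reverse this order. Lemma \ref{normal form} is the local part of the argument of \cite{CZ1}.

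We use without proof the basic theory of the regular centralizer, Tsen's theorem, and the general results stated in the two appendices. No result of \cite{CZ2} is used.

\subsection{Structure of the article}
The facts we need on the Hitchin fibration are in \S\ref{hitchin}. The three steps above occupy \S\ref{classical}, \S\ref{forms} and \S\ref{result}. Appendix \ref{A} concerns duality for Picard stacks, and Appendix \ref{B} concerns differential operators.

\subsection{Notations}\label{notations}
We assume $G\neq1$, so that $p$ is odd. We fix pinnings and Kostant slices for $G$ and $\breve G$. Let $T\subset G$ be the maximal torus, $\Phi$ the set of roots and $\La$ the cocharacter lattice, so that $\breve T=\Hom(\La,\bG_m)$. The image of $\la\in\La$ in $\ft=\Lie T$ is again written $\la$. We fix a nondegenerate invariant symmetric form $(\ ,\ )$ on $\fg$. It identifies $\fg$ with $\fg^*$ and $\ft$ with $\breve\ft$. A breve marks the objects attached to $\breve G$.

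A prime denotes the Frobenius twist over $k$, and $F$ the relative Frobenius. Split groups are identified with their twists. We use $F$ to identify the small \'etale sites of $X$ and $X'$. Outside Appendix \ref{A}, ``locally'' refers to the \'etale topology. Morphisms between stacks locally of finite type are defined on test schemes of finite type over $k$.

\section{The Hitchin fibration}\label{hitchin}
Everything in this section is known. The references are \cite{DG,N1,N2}. For the Kostant section and the regular centralizer under our assumption on $p$, see also \cite[\S3]{Ri} and \cite[\S4.2]{BC}.

\subsection{The regular centralizer}
Let $\chi:\fg\to\fc=\ft/W$ be the Chevalley map.

\begin{prop}\label{centralizer}
\
\begin{enumerate}
\item The map $\fg^{reg}\to\fc$ is smooth and surjective. Two $S$-points of $\fg^{reg}$ with the same image are conjugate locally on $S$.
\item There are a smooth affine commutative group scheme $J$ over $\fc$ and a $G\times\bG_m$-equivariant family of homomorphisms $\iota_v:J_{\chi(v)}\to Z_G(v)$, for $v\in\fg$, which is an isomorphism over $\fg^{reg}$.
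\end{enumerate}
\end{prop}

We also write $\iota_v$ for the map on Lie algebras. The section $v\mapsto v\in\Lie Z_G(v)$ descends from $\fg^{reg}$ to a section $\tau$ of $\Lie J$. By density, $\iota_v(\tau)=v$ on all of $\fg$.

\subsection{Cameral curves}\label{cameral}
The Hitchin base is the space of sections of the twist $\fc_\omega$ of $\fc$ by $\omega$. \emph{From now on we work over $B^0$ and drop the superscript $0$.} The cameral cover $\pi:\tC\to C\times B$ is the pullback of $\ft\otimes\omega\to\fc_\omega$. Let $\xi$ be the tautological section of $\ft\otimes\omega$ on $\tC$, and let $\tC_\al$ be the zero scheme of $d\al(\xi)$. For $U\to C\times B$, the pullbacks of $\tC$ and $\tC_\al$ are denoted by $\tU$ and $\tU_\al$.

Since the discriminant has simple zeros, $\tC\to B$ is a smooth projective curve with simple ramification over $C$ \cite[\S4.7]{N2}. That is, $\tC_\al$ is finite \'etale over $B$ and is the fixed scheme of $s_\al$, its points have stabilizer $\{1,s_\al\}$, and $W$ acts freely away from the $\tC_\al$. As $\deg\omega>0$, each $\tC_\al$ meets each component of each fiber of $\tC\to B$. Hence each component is stable under $W$, and the fibers are connected.

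The isomorphism $\ft\simeq\breve\ft$ is $W$-equivariant, so $G$ and $\breve G$ have the same $B$, $\tC$, $\tC_\al$ and $\xi$. We write $J$ also for the group scheme on $C\times B$ obtained by twisting and pullback.

\begin{prop}[{\cite[\S11]{DG}, \cite[Propositions 2.4.2 and 2.4.7]{N2}}]\label{galois}
For any $U\to C\times B$,
\[
J(U)=\{f:\tU\to T\mid f\text{ is $W$-equivariant, and }\al\circ f=1\text{ on }\tU_\al\text{ for all }\al\in\Phi\}.
\]
Away from the $\tC_\al$, the evaluation map $\pi^*J\to T$ is the isomorphism $\iota_\xi$.
\end{prop}

In particular, the section $\tau$ of $\Lie J\otimes\omega$ corresponds to $\xi$.

\subsection{The Kostant section}\label{kostant}

\begin{lem}\label{regular}
Let $\phi$ be a map from a smooth curve to $\fg$ whose discriminant has only simple zeros. Then $\phi$ takes values in $\fg^{reg}$.
\end{lem}

\begin{proof}
The discriminant is the sum of the principal minors of $\ad\phi$ of size $|\Phi|$. For $v\in\fg$, the rank of $\ad v$ is that of the alternating form $(v,[\ ,\ ])$, so it is even. If $v$ is not regular, this rank is therefore at most $|\Phi|-2$. At a point where $\phi$ takes such a value, all the minors vanish to order at least two.
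\end{proof}

Let $\sP\to B$ be the Picard stack of $J$-torsors on $C$. It is an algebraic stack with affine diagonal, smooth over $B$. It acts through $\iota$ on the stack $\Hg$ of Higgs bundles with characteristic polynomial in $B$, which is open in $T^*\Bun_G$. By Lemma \ref{regular} and Proposition \ref{centralizer}, two Higgs bundles over the same point of $B$ are locally isomorphic, and their sheaves of automorphisms are $J$. The choice of $\kappa$ gives the Kostant section $(E_\kappa,\phi_\kappa)$ of $\Hg\to B$, in which the bundle $E_\kappa$ does not depend on the point of $B$. Acting on this section gives an isomorphism
\[
\epsilon_\kappa:\sP\simeq\Hg.
\]

\section{Classical duality}\label{classical}

\subsection{The norm map}\label{norm}
Let $\sQ\to B$ be the Picard stack of $T$-torsors on $\tC$, or equivalently of $\pi_*T$-torsors on $C$. The group $W$ acts on $\pi_*T$ by $w(f)(x)=w(f(w^{-1}x))$. Put $\Nm(f)=\prod_{w}w(f)$. For each root $\al$ this product has the form $g\cdot s_\al(g)$, which is killed by $\al$ on $\tC_\al$. So $\Nm$ maps $\pi_*T$ to $J$. The inclusion $J\subset\pi_*T$ and the norm induce
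\[
j:\sP\to\sQ,\qquad \Nm:\sQ\to\sP.
\]
The composite $\Nm\circ j$ is multiplication by $|W|$, which is invertible in $k$. Hence $\Nm$ is surjective on the tangent spaces of the fibers over $B$, and so it is smooth.

For a $B$-scheme $S$, let $\Div_J(S)$ be the group of isomorphism classes of $J$-torsors on $C\times S$ with a rational section. Here a rational section is a section over an open set which is dense in every fiber, taken up to shrinking that set. Such a pair has no nontrivial automorphism. Thus there is a homomorphism $\Div_J\to\sP$, and an equality in $\Div_J$ gives a distinguished isomorphism in $\sP$. Define $\Div_T\to\sQ$ in the same way. The maps $j$ and $\Nm$ lift to these groups.

For $x\in\tC(S)$ and $\la\in\La$, let $\la\cdot x\in\Div_T(S)$ be induced by $\la$ from the line bundle $\mO(x)$ with its section $1$. Put
\[
[x,\la]=\Nm(\la\cdot x)\in\Div_J(S).
\]
The Abel--Jacobi map $\AJ_\la:\tC\to\sP$ is $x\mapsto[x,\la]$.

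\begin{lem}\label{relations}
The following relations hold in $\Div_J(S)$:
\begin{align}
[x,\la+\mu]&=[x,\la]+[x,\mu],\tag{R1}\\
[wx,w\la]&=[x,\la]\quad\text{for }w\in W,\tag{R2}\\
[x,\breve\al]&=0\quad\text{for }x\in\tC_\al(S).\tag{R3}
\end{align}
\end{lem}

\begin{proof}
The first is clear, and the second follows from $\Nm\circ w=\Nm$. Let $x\in\tC_\al(S)$. Locally near the image of $x$ in $C\times S$, the cameral cover is a disjoint union of double covers permuted by $W$. On the one containing $x$, the section $x$ has the equation $u=d\al(\xi)$, after a trivialization of $\omega$, and $s_\al^*u=-u$. The rational section of $[x,\la]$ is given there by
\begin{equation}\label{key}
\la(u)\cdot(s_\al\la)(-u)=(\la+s_\al\la)(u)\cdot(s_\al\la)(-1).
\end{equation}
For $\la=\breve\al$ this is the constant $\breve\al(-1)$. It is killed by $\al$, so it defines a regular section of $J$.
\end{proof}

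\subsection{Generators and relations}

\begin{prop}\label{presentation}
Fix $b\in B(k)$, and let $K\subset L$ be the function fields of $C$ and $\tC_b$.
\begin{enumerate}
\item The map $\Nm:T(L)\to J(K)$ is surjective, and every $J$-torsor on $C$ has a rational section.
\item The map $\Nm:\Div_T(k)\to\Div_J(k)$ is surjective. Its kernel is generated by the elements $w\la\cdot wx-\la\cdot x$, together with the elements $\breve\al\cdot x$ for $x\in\tC_\al$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Tsen's theorem, all algebraic extensions of $K$ have trivial Brauer group. Hence the $W$-module $L^\times$ is cohomologically trivial \cite[X, \S7, Proposition 11]{S}. Since $\La$ is torsion-free, so is $T(L)=\La\otimes L^\times$ \cite[IX, \S5, Theorem 9]{S}. Therefore the norm onto $T(L)^W=J(K)$ is surjective, and $H^1(K,J)=H^1(W,T(L))=0$.

(2) Let $\mO_y$ be the henselian local ring at $y\in C(k)$, with fraction field $K_y$. Then
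\[
\Div_T(k)=\bigoplus_{x\in\tC_b(k)}\La,\qquad \Div_J(k)=\bigoplus_{y\in C(k)}J(K_y)/J(\mO_y).
\]
We may treat one $y$ at a time. Choose $x$ above $y$, with henselian local ring $\mO_x$ and fraction field $L_x$. If $x$ is unramified, the part of $\Div_T(k)$ above $y$, taken modulo the listed elements, is $\La$. It maps isomorphically to $J(K_y)/J(\mO_y)=T(L_x)/T(\mO_x)$.

If $x\in\tC_\al$, the same quotient is $\La/\bZ\breve\al$, because $(1-s_\al)\La\subset\bZ\breve\al$. We must show that
\[
\La/\bZ\breve\al\longrightarrow J(K_y)/J(\mO_y),\qquad \la\mapsto[x,\la],
\]
is bijective. Here
\[
J(K_y)=T(L_x)^{s_\al},\qquad J(\mO_y)=\{t\in T(\mO_x)^{s_\al}\mid \al(t(x))=1\}.
\]
As $K_y$ is algebraic over $K$, the proof of (1) shows that the norm $T(L_x)\to J(K_y)$ is surjective. It carries $T(\mO_x)$ into $J(\mO_y)$, so our map is surjective. By \eqref{key}, we have $[x,\la]=0$ if and only if
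\[
2\la-\langle\al,\la\rangle\breve\al=0\qquad\text{and}\qquad(-1)^{\langle\al,\la\rangle}=1.
\]
Together these conditions say that $\la\in\bZ\breve\al$.
\end{proof}

The second assertion of the next corollary is well known. We include a proof for completeness.

\begin{cor}\label{motive}
The map $\Nm:\sQ\to\sP$ is smooth and surjective, and $\sP$ is a Beilinson $1$-motive in the sense of Appendix \ref{A}.
\end{cor}

\begin{proof}
Smoothness was seen in \S\ref{norm}, and surjectivity follows from the proposition.

A map $\tC_S\to T$ is constant along the fibers, and every $\tC_\al$ surjects onto $B$. So $J(C\times S)=Z(G)(S)$, and $\sP$ is an extension of a smooth group algebraic space $P$ by $BZ(G)$.

We check that $P$ is separated by the valuative criterion. Let $R$ be a discrete valuation ring over $B$ with uniformizer $\varpi$. Let $E\in\sP(R)$ have a section $e$ on the generic fiber. As a rational section of $j(E)$, it has an order $\mu\in\La$ along the irreducible special fiber of $\tC_R$. By equivariance $\mu$ is fixed by $W$, hence central. Then $\mu(\varpi)^{-1}e$ is a generic section of $E$ which extends to a section of $j(E)$. The equations of Proposition \ref{galois} persist, because $\tC$ and $\tC_\al$ are flat over $B$. So $E$ is trivial.

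The image $A\subset P$ of $\on{Pic}^0(\tC/B)\otimes\La$ is now open and closed, and proper with connected fibers. So it is an abelian scheme. Finally $P/A$ is a separated \'etale quotient of the constant group $\La$, so it is locally constant.
\end{proof}

\subsection{The duality map}
Let $\mL\in\sP^\vee(S)$ be a multiplicative line bundle on $\sP_S$. For an $S$-scheme $V$, let $\Div^{\mL}(V)$ be the set of pairs consisting of $D\in\Div_J(V)$ and a trivialization of the pullback of $\mL$ along $D:V\to\sP_S$. This is an abelian group, which we write multiplicatively. The kernel of $\Div^\mL\to\Div_J$ is $\bG_m$.

\begin{dfn}
Let $U\to C\times S$ be \'etale. A \emph{frame} of $\mL$ over $U$ is a family of trivializations of the line bundles $\AJ_\la^*\mL$ on $\tU$, for $\la\in\La$, such that the resulting lifts $\sigma(x,\la)\in\Div^\mL$ of the elements $[x,\la]$ satisfy (R1)--(R3). Explicitly, for all scheme-valued points $x$ of $\tU$,
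\[
\sigma(x,\la+\mu)=\sigma(x,\la)\sigma(x,\mu),\qquad\sigma(wx,w\la)=\sigma(x,\la),\qquad\sigma(x,\breve\al)=1\ \text{ if }x\in\tU_\al.
\]
\end{dfn}

The ratio of two frames is an equivariant map $\tU\to\breve T$ which is killed by $\breve\al$ on $\tU_\al$ for each $\al$. By Proposition \ref{galois} for $\breve G$, such a map is precisely a section of $\breve J$.

\begin{lem}\label{frames}
Frames exist locally on $C\times S$. Hence they form a $\breve J$-torsor $\fD_{cl}(\mL)$.
\end{lem}

\begin{proof}
Let $U$ be the henselization of $C\times S$ at a closed point. Then $\tU$ is a disjoint union of henselian local schemes, permuted transitively by $W$. Let $\Spec R$ be one of them, with closed point $x_0$. It suffices to find $\sigma$ on $\Spec R$, with (R2) imposed for the stabilizer of $x_0$, since (R2) then extends $\sigma$ to $\tU$. The families satisfying (R1) form a $\breve T$-torsor on $\Spec R$, which is trivial. This settles the unramified case.

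Let $x_0\in\tC_\al$ and $s=s_\al$. The homomorphism $\la\mapsto[x_0,\la]$ factors through $\La/\bZ\breve\al$. Since $k^\times$ is divisible, it lifts to a homomorphism $\La/\bZ\breve\al\to\Div^\mL(k)$. Extend this lift to a section $\sigma$ of the $\breve T$-torsor, and define $c\in\breve T(R)$ by
\[
\sigma(sx,s\la)=\la(c(x))\,\sigma(x,\la).
\]
Then $c\cdot s(c)=1$. Also $c(x_0)=1$, because $s$ acts trivially on $\La/\bZ\breve\al$. As $p\ne2$, there is a unique square root $\sqrt c$ with value $1$ at $x_0$, and $s(\sqrt c)=\sqrt c^{\,-1}$. After replacing $\sigma$ by $\sqrt c\,\sigma$, relation (R2) holds. On $\tU_\al\cap\Spec R$, the function $\sigma(x,\breve\al)$ now equals $\sigma(x,-\breve\al)$, so its square is $1$. It has value $1$ at $x_0$, so it is $1$.
\end{proof}

Frames can be multiplied and pulled back, so we have a homomorphism $\fD_{cl}:\sP^\vee\to\breve\sP$.

\begin{thm}\label{duality}
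The homomorphism $\fD_{cl}:\sP^\vee\to\breve\sP$ is an isomorphism of Picard stacks over $B$.
\end{thm}

\subsection{Proof of Theorem \ref{duality}}
Both stacks are smooth over $B$, the first by Corollary \ref{motive} and Theorem \ref{FM}. By Theorem \ref{autoduality}, there is an isomorphism
\begin{equation}\label{Qdual}
\sQ^\vee\simeq\breve\sQ.
\end{equation}
It sends $\mM$ to the $\breve T$-torsor on $\tC$ whose sections are the families $m(x,\la)$ of trivializations of $\mM$ at $\la\cdot x$ that are multiplicative in $\la$.

\smallskip
\emph{Step 1: $\fD_{cl}$ is smooth and surjective.} We have $j[x,\la]=\sum_w w\la\cdot wx$ in $\Div_T$. So a family $m$ as above, defined on $\tU$, gives a frame
\[
\sigma(x,\la)=\prod_{w\in W}m(wx,w\la)
\]
of $j^*\mM$. Indeed (R1) and (R2) are clear, and in (R3) the factors indexed by $w$ and $ws_\al$ cancel. Multiplying $m$ by $f\in\breve T(\tU)$ multiplies $\sigma$ by $\Nm(f)$. Thus, under \eqref{Qdual}, the composite $\fD_{cl}\circ j^\vee$ is the norm map $\breve\sQ\to\breve\sP$. This map is smooth and surjective by Corollary \ref{motive} for $\breve G$. So the homomorphism $\fD_{cl}$ is surjective on points and on tangent spaces, as required.

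\smallskip
\emph{Step 2: $\fD_{cl}$ is faithful.} An automorphism of $\mL$ is a character $\nu:\sP_S\to\bG_m$. It multiplies $\sigma(x,\la)$ by $\nu([x,\la])$. If it acts trivially on frames, then $\nu\circ\Nm=1$ by \eqref{Qdual}. Hence $\nu=1$ by Corollary \ref{motive}.

\smallskip
\emph{Step 3: over $b\in B(k)$, a global frame $\sigma$ of $\mL\in\sP_b^\vee(k)$ comes from a multiplicative trivialization of $\mL$.} By (R1) and \eqref{Qdual}, there is a multiplicative trivialization $\rho$ of $\Nm^*\mL$ with $\rho(\la\cdot x)=\sigma(x,\la)$. We show that it descends along the smooth surjection $\Nm$. The stack $\sQ_b\times_{\sP_b}\sQ_b$ is smooth, so the descent condition can be tested on its $k$-points. By multiplicativity, it reads as follows: for $M\in\sQ_b(k)$ and a trivialization $\gamma$ of $\Nm(M)$, the isomorphism $\mL_{\Nm(M)}\simeq k$ induced by $\gamma$ sends $\rho(M)$ to $1$.

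By Proposition \ref{presentation}(1), there is a rational section of $M$ whose norm is $\gamma$. It lifts $M$ to an element $D\in\Div_T(k)$ with $\Nm(D)=0$. The condition now says that $D$ is killed by the homomorphism
\[
\rho:\Div_T(k)\to\Div^\mL(k),\qquad\la\cdot x\mapsto\sigma(x,\la).
\]
This follows from Proposition \ref{presentation}(2), because $\sigma$ satisfies (R2) and (R3).

\smallskip
By Steps 1 and 2, the kernel of $\fD_{cl}$ is a smooth group algebraic space over $B$. By Step 3, each of its closed fibers has a single $k$-point. So the kernel is trivial, and the smooth surjection $\fD_{cl}$ is an isomorphism. \qed

\begin{rmk}
The arguments of this section apply without change to a reductive group, to any line bundle of positive degree in place of $\omega$, and to characteristic zero. They therefore give the classical duality in the generality of \cite[\S3]{CZ2}.
\end{rmk}

\section{The canonical 1-form}\label{forms}
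The center $Z(G)$ is \'etale because $p\nmid|W|$, so $\sP$ is a smooth Deligne--Mumford stack. All differential forms in this section are taken over $k$, and not relative to $B$. For forms on the two factors of a fiber product, $\eta_1\boxplus\eta_2$ denotes the sum of their pullbacks.

\subsection{A residue calculation}
Let $\theta$ be the pullback by $\epsilon_\kappa$ of the canonical $1$-form of $T^*\Bun_G$. We recall its value on a tangent vector, that is, on a Higgs bundle $(E,\phi)$ over $k[\ve]$, where $\ve^2=0$. Choose $y\in C(k)$ and a local parameter $z$ at $y$. Identify $E$ with the constant deformation on the affine curve $C-y$, and choose a trivialization $e$ of $E$ over $k[\ve][[z]]$. On the punctured disc we then have $e=e_0(1+\ve X)$, where $e_0$ is constant in $\ve$ and $X\in\fg((z))$. The value of $\theta$ is
\begin{equation}\label{residue}
\on{Res}_{z=0}(\phi_0,X),
\end{equation}
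where $\phi_0\in\fg[[z]]dz$ is the expression of $\phi$ modulo $\ve$ in the trivialization $e_0$. This formula fixes our sign for Serre duality. The categories in Theorem \ref{main} do not depend on that sign.

For $\la\in\La$, put $\theta_\la=(\xi,\la)$. It is a section of the pullback of $\omega$ to $\tC$, and we regard it as a $1$-form on $\tC$. Let $h_\la:\tC\times_B\sP\to\sP$ be the translation $(x,M)\mapsto[x,\la]+M$.

\begin{prop}\label{hecke}
We have $h_\la^*\theta=\theta_\la\boxplus\theta$.
\end{prop}

\begin{proof}
By density, it suffices to evaluate both sides on a $k[\ve]$-point $(x,E,\phi)$ with $x$ unramified. Take $y$ to be the point of $C$ under $x$, so that $z(x)=c\ve$ with $c\in k$. On the branch of $\tC$ through $x$, write $\xi=v(z)dz$ with $v\in\ft[\ve][[z]]$, and let $v_0$ be $v$ modulo $\ve$. By Proposition \ref{centralizer}(1), we may choose $e$ so that $\phi=v(z)dz$.

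By the last assertion of Proposition \ref{galois}, the translate of $(E,\phi)$ by $[x,\la]$ agrees with $(E,\phi)$ on $C-y$, and is trivialized on the disc by
\[
e\cdot\la(z-c\ve)^{-1}=e_0\,\la(z)^{-1}\Bigl(1+\ve\bigl(\Ad_{\la(z)}X+cz^{-1}\la\bigr)\Bigr).
\]
Since $T$ centralizes $v$, the Higgs field is still $v(z)dz$ in this trivialization, and $(v_0,\Ad_{\la(z)}X)=(v_0,X)$. So \eqref{residue} increases by $c\,(v_0(0),\la)$. This is the value of $\theta_\la$ on $x$.
\end{proof}

\subsection{Multiplicativity}

\begin{cor}\label{mult}
We have $\AJ_\la^*\theta=\theta_\la$, and $m^*\theta=\theta\boxplus\theta$ for the group law $m:\sP\times_B\sP\to\sP$.
\end{cor}

\begin{proof}
The pullback of $\theta$ by the unit section is zero, because $E_\kappa$ is constant. Restricting Proposition \ref{hecke} to the unit section gives the first formula.

Consider a map $f:\tC\times_B\dots\times_B\tC\to\sP$ of the form $(x_i)\mapsto\sum_i[x_i,\la_i]$. By iterating the proposition, we see that $m^*\theta$ and $\theta\boxplus\theta$ both pull back along $f\times\on{id}$ to $\theta_{\la_1}\boxplus\dots\boxplus\theta_{\la_n}\boxplus\theta$. Now let the $\la_i$ consist of the elements of a basis of $\La$ and their negatives, each repeated at least $2g$ times, where $g$ is the genus of the cameral curves. By Riemann--Roch, the map $(x_i)\mapsto\sum_i\la_i\cdot x_i\in\sQ$ is then smooth away from the diagonals. By varying the multiplicities, we reach every component of every fiber of $\sQ$. Since $\Nm$ is smooth and surjective, the images of the smooth loci of the maps $f\times\on{id}$ cover a dense open part of $\sP\times_B\sP$. The two forms agree there, and hence everywhere.
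\end{proof}

\section{Main result}\label{result}

\subsection{Local systems in normal form}
Fix $b':V\to B'$, and let $F_C:C\times V\to C'\times V$ be the Frobenius in the direction of $C$. Connections in this subsection are relative to $V$, and $\Psi(\nabla)$ denotes the $p$-curvature. A $\breve G$-local system $(E,\nabla)$ on an \'etale open of $C\times V$ \emph{lies over $b'$} if $\chi(\Psi(\nabla))=F_C^*b'$. The global ones form the groupoid $\Loc_{\breve G}(V)$.

Put $\breve J^p=F_C^*\breve J'$. This group scheme has a canonical connection, whose sheaf of horizontal sections is $\breve J'$. Let $(E_0,\psi_0)$ be the pullback by $F_C$ of the Kostant section for $\breve G$ at $b'$, and let $\nabla_0$ be its canonical connection. Since $\psi_0$ is regular, $\breve J^p=\Aut(E_0,\psi_0)$. Define a sheaf of sets by
\[
\mA=\{a\in\Lie\breve J^p\otimes\omega\mid\Psi(\nabla_0+a)=\psi_0\}.
\]
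For a local section $a$ of $\mA$, put $\mE_a=(E_0,\nabla_0+a)$. The group $\breve J^p$ acts on $\mA$ by gauge transformations $a\mapsto a+\dlog h$.

\begin{lem}\label{normal form}
\
\begin{enumerate}
\item The sheaf $\mA$ has sections locally.
\item On an \'etale open where $a\in\mA$ is defined, every local system over $b'$ is locally isomorphic to $\mE_a$.
\item The isomorphisms $\mE_{a_1}\to\mE_a$ are the sections $h$ of $\breve J^p$ with $a_1=a+\dlog h$. The action of $\breve J^p$ on $\mA$ is locally transitive, with stabilizer $\breve J'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a local coordinate $z$ on $C$, and trivialize $\omega'$ by $dz'$. Let $(E,\nabla)$ be any local system, and let $\psi$ be a horizontal section of $\ad E$ with $\chi(\psi)=F_C^*b'$. Since $\iota$ is $\breve G$-equivariant, the homomorphism $\iota_\psi:\breve J^p\to\Aut(E)$ is horizontal. So for $a=A\,dz\in\Lie\breve J^p\otimes\omega$, the section $\iota_\psi(A)$ and its covariant derivatives commute with each other. Jacobson's formula for the $p$-th power of a sum gives
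\begin{equation}\label{jacobson}
\Psi(\nabla+\iota_\psi(a))=\Psi(\nabla)+\iota_\psi\bigl(A^{[p]}+\partial_z^{p-1}A\bigr).
\end{equation}
Applied to $(E_0,\nabla_0,\psi_0)$, this shows that $a\in\mA$ if and only if
\begin{equation}\label{equation}
A^{[p]}+\partial_z^{p-1}A=F_C^*\breve\tau'.
\end{equation}

(1) Take $A=-z^{p-1}F_C^*v$ with $v\in\Lie\breve J'$. Then \eqref{equation} becomes $v-(z')^{p-1}v^{[p]}=\breve\tau'$. The left side is an additive endomorphism of the vector bundle $\Lie\breve J'$ whose differential is the identity. So it is \'etale and surjective, and the equation can be solved locally.

(2) Let $(E,\nabla)$ lie over $b'$, and put $\psi=\Psi(\nabla)$. By \eqref{jacobson} and \eqref{equation}, the connection $\nabla-\iota_\psi(a)$ has $p$-curvature $\psi-\iota_\psi(F_C^*\breve\tau')=0$. The section $\psi$ is horizontal for it, because $\iota_\psi(a)$ commutes with $\psi$. By Cartier descent, $(E,\nabla-\iota_\psi(a),\psi)$ is the pullback by $F_C$ of a Higgs bundle with characteristic polynomial $b'$. This Higgs bundle is regular by Lemma \ref{regular}, so it is locally isomorphic to the Kostant section. Such an isomorphism carries $\nabla-\iota_\psi(a)$ to $\nabla_0$ and $\iota_\psi(a)$ to $a$.

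(3) An isomorphism preserves the $p$-curvature $\psi_0$, so it is a section of $\breve J^p$. This gives the first assertion. The second follows from it and from (2).
\end{proof}

Thus the local systems over $b'$ form a gerbe on $C'\times V$, banded by $\breve J'$ through $\iota$. Passing to global objects, we obtain the following.

\begin{cor}\label{pseudo}
The stack $\Loc_{\breve G}$ is a pseudo-torsor under $\breve\sP'$ over $B'$.
\end{cor}

\subsection{Twisted duality}
Let $\sD(\theta')$ be the $\bG_m$-gerbe on $\sP'$ of flat line bundles on $\sP$ with $p$-curvature $\theta'$ (see \S\ref{gerbes}). By Corollary \ref{mult}, the tensor product of flat line bundles gives an isomorphism
\[
\sD(\theta')\boxtimes\sD(\theta')\simeq\sD(\theta'\boxplus\theta')\simeq m'^*\sD(\theta').
\]
With the associativity and commutativity constraints of the tensor product, this makes $\sD(\theta')$ an extension of Picard stacks of $\sP'$ by $B\bG_m$. Let $\sT$ be the $\sP'^\vee$-torsor of its splittings.

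For $S$ \'etale over $B$, an object of $\sT(S')$ is therefore a multiplicative line bundle $\mL$ on $\sP_S$ with a flat connection over $k$, such that the $p$-curvature is $\theta'$ and the isomorphism $m^*\mL\simeq\mL\boxtimes\mL$ is horizontal. An object $\mM$ of $\sP'^\vee(S')$ acts by $\mL\mapsto\mL\otimes F^*\mM$.

\begin{thm}\label{twisted}
There is a canonical isomorphism $\sT\simeq\Loc_{\breve G}$ over $B'$, equivariant with respect to $\fD'_{cl}:\sP'^\vee\simeq\breve\sP'$.
\end{thm}

Fix $S$ \'etale over $B$ and $\mL\in\sT(S')$, and take $V=S'$ in the previous subsection. For $U\to C\times S$ \'etale, we shall compare two kinds of $W$-invariant $\breve\ft$-valued $1$-forms on $\tU$. A subscript $\la$ denotes the pairing of such a form with $\la\in\La$.

First, let $\sigma$ be a frame of $\mL$, and let $\beta(\sigma)_\la$ be the connection form of $\AJ_\la^*\mL$ in the trivialization $\sigma(\cdot,\la)$. By (R1) and (R2), these are the components of a $W$-invariant $\breve\ft$-valued form $\beta(\sigma)$. We have $\beta(t\sigma)=\beta(\sigma)+\dlog t$ for $t\in\breve J$. By Corollary \ref{mult}, the connection $d+\beta(\sigma)_\la$ is flat with $p$-curvature $\theta'_\la$.

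Second, by Proposition \ref{galois}, sections $h$ of $\breve J^p$ and $A$ of $\Lie\breve J^p$ are equivariant functions on $C\times_{C'}\tU'$, with values in $\breve T$ and $\breve\ft$. Let a tilde denote pullback along $\tU\to C\times_{C'}\tU'$. Then $\tilde h\in\breve J(U)$, and $a=A\,dz$ gives a $W$-invariant form $\tilde a=\tilde A\,dz$. A function $f$ obtained by this pullback is a polynomial in $z$ with coefficients in $\mO_{\tU'}$, and these coefficients have zero differential. Hence $df=\partial_zf\,dz$, and so $\widetilde{\dlog h}=\dlog\tilde h$. For the same reason $d+f\,dz$ is flat with $p$-curvature $(f^p+\partial_z^{p-1}f)\,dz'$, as one sees in product coordinates on the dense open set where $\tU\to C\times S$ is \'etale.

Recall that $\breve\tau$ corresponds to $\xi$. It follows from \eqref{equation} that, for $a\in\mA$, the connection $d+\tilde a_\la$ is also flat with $p$-curvature $\theta'_\la$.

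\begin{lem}\label{match}
For every local section $a$ of $\mA$, there is locally a frame $\sigma$ with $\beta(\sigma)=\tilde a$. These frames form a $\breve J'$-torsor.
\end{lem}

\begin{proof}
Work over a henselization, with $R$ and $x_0$ as in the proof of Lemma \ref{frames}, and start with any frame $\sigma$. The form $\eta=\tilde a-\beta(\sigma)$ is $W$-invariant, and each $d+\eta_\la$ is flat with zero $p$-curvature. By Cartier descent, $\eta=\dlog t$ for some $t\in\breve T(R)$, and we may assume $t(x_0)=1$.

If $x_0\in\tC_\al$, replace $t$ by the square root of $t\cdot s_\al(t)$ with value $1$ at $x_0$. This does not change $\dlog t$, and it makes $t$ invariant under $s_\al$. The function $\breve\al(t)$ on $\tU_\al\cap\Spec R$ then has square $1$ and value $1$ at $x_0$, so it is $1$. In all cases $t$ extends by equivariance to a section of $\breve J$, and $\beta(t\sigma)=\tilde a$.

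Two such frames differ by a section $t$ of $\breve J$ with $\dlog t=0$. This means that $t$ is pulled back from a map $\tU'\to\breve T$. That map is a section of $\breve J'$, since $\tU\to\tU'$ and $\tU_\al\to\tU'_\al$ are faithfully flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Consider the sheaf of pairs $(a,\sigma)$, where $a\in\mA$ and $\sigma$ is a frame of $\mL$ with $\beta(\sigma)=\tilde a$. By Lemmas \ref{normal form} and \ref{match}, it is a torsor under $\breve J^p$ for the action
\[
h\cdot(a,\sigma)=(a+\dlog h,\ \tilde h\sigma).
\]
Attach the local system $\mE_a$ to a local section $(a,\sigma)$. If $(a_1,\sigma_1)=h\cdot(a,\sigma)$, then $h$ is an isomorphism $\mE_{a_1}\to\mE_a$. These isomorphisms satisfy the cocycle condition because $h$ is unique. So the $\mE_a$ glue to an object $\mE(\mL)$ of $\Loc_{\breve G}(S')$. The construction is functorial in $\mL$ and compatible with \'etale base change in $S$.

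Let $\mM\in\sP'^\vee(S')$. A frame $\rho$ of $\mM$ pulls back to a horizontal frame $F^*\rho$ of $F^*\mM$, so $(a,\sigma\otimes F^*\rho)$ is a pair for $\mL\otimes F^*\mM$. The transition functions of these pairs are those of the $(a,\sigma)$ multiplied by those of the $\rho$. This identifies $\mE(\mL\otimes F^*\mM)$ with the twist of $\mE(\mL)$ by $\fD'_{cl}(\mM)$, compatibly with tensor products in $\mM$.

Since $\sP'^\vee$ is smooth, $\sT$ has sections locally on $B'$. An equivariant morphism out of a trivialized torsor is specified by the image of the trivializing section. Hence the equivariant functors $\mE$, given for $S$ \'etale over $B$, define an equivariant morphism of stacks $\sT\to\Loc_{\breve G}$. By Theorem \ref{duality} and Corollary \ref{pseudo}, it goes from a torsor to a pseudo-torsor under the same Picard stack. So it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
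We restore the superscript $0$, and define $\fD_\kappa$ as the composite
\[
D^b(D^0_{\Bun_G}\text{-}\mathrm{mod})\simeq D^b(\QCoh(\sD(\theta')))_1\simeq D^b(\QCoh(\sT))\simeq D^b(\QCoh(\Loc^0_{\breve G})).
\]
The first equivalence is Theorem \ref{azumaya}, applied to the open embedding $\epsilon_\kappa:\sP\to T^*\Bun_G$. The second is Theorem \ref{FM}, which applies by Corollary \ref{motive}. The third comes from Theorem \ref{twisted}. \qed

\appendix

\section{Duality for Picard stacks}\label{A}

\subsection{The Picard stack of a curve}
All Picard stacks are strictly commutative. The dual of a Picard stack $\sA$ is $\sA^\vee=\underline{\Hom}(\sA,B\bG_m)$, and its objects are called multiplicative line bundles.

\begin{thm}[{\cite[\S1.5]{Del}; see also \cite[\S2.4]{BB}}]\label{autoduality}
Let $X\to S$ be a smooth projective curve with geometrically connected fibers, and let $\sP ic(X/S)$ be its stack of line bundles. Pullback along $x\mapsto\mO(x)$ is an isomorphism $\sP ic(X/S)^\vee\simeq\sP ic(X/S)$.
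\end{thm}

\subsection{The twisted Fourier--Mukai transform}
A \emph{Beilinson $1$-motive} is a Picard stack with an increasing filtration whose successive quotients are the classifying stack $BZ$ of a group of multiplicative type, an abelian scheme $A$, and a locally constant finitely generated group $\Gamma$. For sheaves on a $\bG_m$-gerbe, a subscript $1$ denotes the part of weight one.

\begin{thm}[{\cite{A}, \cite[\S\S2.6--2.9]{BB}, \cite[\S3.2]{Tr}}]\label{FM}
Let $\sA$ be a Beilinson $1$-motive over a smooth $k$-variety $S$.
\begin{enumerate}
\item The dual $\sA^\vee$ is a Beilinson $1$-motive. In particular it is an algebraic stack, smooth over $S$.
\item Let $0\to B\bG_m\to\sD\to\sA\to0$ be an extension of Picard stacks. Its splittings form an $\sA^\vee$-torsor $\sT$, and the Fourier--Mukai transform is an equivalence
\[
D^b(\QCoh(\sD))_1\simeq D^b(\QCoh(\sT)).
\]
\end{enumerate}
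\end{thm}

In \cite{BB} the stack $\sA$ is assumed to be locally a product $BZ\times A\times\Gamma$. This assumption, and the local splitting of $\sD$, hold because the fppf sheaf $\underline{\on{Ext}}^2(A,\bG_m)$ vanishes \cite{RR}. Locally on $S$, the transform is the product of Mukai's transform for $A$ \cite{Mu} with the elementary ones for $\Gamma$ and $BZ$. Its inversion formula is an identity of kernels, so it applies to quasi-coherent complexes as well as to coherent ones.

\section{Differential operators in positive characteristic}\label{B}

\subsection{Gerbes attached to 1-forms}\label{gerbes}
Cartier descent \cite[Theorem 5.1]{K} says that, for a smooth morphism in characteristic $p$, pullback by the relative Frobenius identifies quasi-coherent sheaves on the twist with flat connections of zero $p$-curvature. It respects tensor products, so it also holds for principal bundles.

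Let $Y$ be a smooth Deligne--Mumford stack over $k$. The $p$-curvature of a flat line bundle on $Y$ is a $1$-form on $Y'$. For a $1$-form $\eta$ on $Y'$, the flat line bundles with $p$-curvature $\eta$ on \'etale opens of $Y$ form a $\bG_m$-gerbe $\sD(\eta)$ on $Y'$ \cite[\S3]{BB}. Pullback and tensor product of flat line bundles give isomorphisms
\[
f'^*\sD(\eta)\simeq\sD(f'^*\eta),\qquad\sD(\eta_1)\otimes\sD(\eta_2)\simeq\sD(\eta_1+\eta_2).
\]

\subsection{The Azumaya property}
The sheaf of algebras $D_{\sX}$ on $T^*\sX'$ is defined for every smooth stack $\sX$ with $\dim T^*\sX=2\dim\sX$, such as $\Bun_G$. Its modules are taken to be quasi-coherent. For varieties, the Azumaya property below is due to Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}.

\begin{thm}[{\cite[\S3]{BB}, \cite[\S2]{Tr}}]\label{azumaya}
Let $Y\subset T^*\sX$ be a smooth open Deligne--Mumford substack, and let $\theta$ be the canonical $1$-form on $Y$. Then $D_{\sX}|_{Y'}$ is an Azumaya algebra, and its gerbe of splittings is canonically $\sD(\theta')$. In particular, its category of modules is canonically equivalent to $\QCoh(\sD(\theta'))_1$.
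\end{thm}

\end{document}
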